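\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\Hf}{H^1_{\mathrm{f}}}
\newcommand{\ov}{\overline}
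\newcommand{\hot}{\widehat{\otimes}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Valuation of Hecke $L$-values of arbitrary weight and conductor]
{The $p$-adic valuation of anticyclotomic Hecke $L$-values of arbitrary weight
and conductor at inert and ramified primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an exact formula for the $p$-adic valuation of the central $L$-values in
an anticyclotomic family of Hecke characters of an imaginary quadratic field $K$,
for $p$ inert or ramified in $K$ with $\mu_p\not\subset K\otimes\Q_p$.
The valuation is that of a single Iwasawa function plus an explicit elementary
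term, for every infinity type and every conductor. The main tool is a change of
weight in local Galois cohomology which is diagonal for the sign decomposition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In an ordinary $p$-adic family, the valuation of a critical $L$-value can be read
off from an Iwasawa function and a Gauss sum. For the anticyclotomic deformation
of a Hecke character at a non-split prime there is still an Iwasawa function, but
the Gauss sum gives way to a period defined by the dual exponential map.
Rubin \cite{Ru} asked for the valuation of this period. Burungale, Kobayashi and
Ota \cite{BKO3} found it for the finite order twists of a character of infinity
type $(1,0)$ which is unramified at an inert prime, and deduced an asymptotic
formula for the $L$-values. Here we find it at every de Rham point of the family,
with any ramification at $p$, and at ramified as well as inert primes.

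Let $K$ be an imaginary quadratic field with quadratic character $\eta_K$, and
$p$ a prime with only one prime $\fp$ of $K$ above it. Put $\Phi=K_\fp$.
Throughout the paper we assume that
\begin{equation}\label{hyp}
\text{$\Phi$ contains no primitive $p$-th root of unity.}
\end{equation}
This excludes just $p=2$, and $p=3$ when $\Phi=\Q_3(\sqrt{-3})$. Fix embeddings of
$\ov\Q\supset K$ into $\C$ and $\ov\Q_p$, and let $v$ be the valuation of $\C_p$
with $v(p)=1$.

We regard Hecke characters as functions of ideals. Such a character $\varphi$ is
self-dual of infinity type $(k+1,-k)$ if
$\varphi((\alpha))=\alpha^{k+1}\bar\alpha^{-k}$ for $\alpha\equiv1$ modulo the
conductor, and $\varphi((a))=\eta_K(a)a$ for positive integers $a$ prime to the
conductor. Then $L(\varphi,s)=L(\ov\varphi,s)$ has centre $s=1$ and root number
$W(\varphi)=\pm1$, and nothing is lost by taking $k\ge0$. Choose an elliptic curve
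$E$ over $\ov\Q$ and a differential $\omega$ on $E$, which is a N\'eron
differential at $v$ over a field of good reduction, with period lattice of the
form $\cO_K\Omega$. Put
\[
L^{\alg}(\varphi)=\frac{k!\,(2\pi)^k\,L^{(p)}(\varphi,1)}{\Omega^{2k+1}}\in\ov\Q ,
\]
where the superscript removes the Euler factor at $\fp$. (This multiplies the
value by $1+p^{-1}$ if $\varphi$ is unramified at $\fp$, and has no effect
otherwise.)

Let $\Gamma_K$ be the Galois group of the anticyclotomic $\Z_p$-extension of $K$.
Write $\hat\varphi$ for the $p$-adic character of $G_K$ sending the arithmetic
Frobenius $\sigma_\fa$ to $\varphi(\fa)$. Fix any self-dual $\varphi_0$, and let
$\fX$ be the set of self-dual $\varphi$ with $k\geq0$ such that
$\hat\varphi/\hat\varphi_0$ factors through $\Gamma_K$. An element $\sL$ of the
Iwasawa algebra of $\Gamma_K$ has a value $\sL(\varphi)$ at this character.

\subsubsection*{Results}
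The formula involves one invariant of $\fX$. If $p$ is inert, it is the integer
$b\in\{0,\dots,p\}$ such that
$\varphi_0((\alpha))\equiv\alpha(\alpha/\bar\alpha)^b$ modulo the maximal ideal of
$\ov\Z_p$, for all $\alpha$ prime to $p$ and congruent to $1$ modulo the
prime-to-$p$ conductor. If $p$ is ramified, it is the common root number $w$ of
the members of $\fX$ which have $k=0$ and are tamely ramified at $\fp$.

For $\varphi\in\fX$ let $f$ be the exponent of $\fp$ in its conductor. If $p$ is
ramified, then $f$ is $1$ or a positive even number. Put $e_n=p^{n-1}(p-1)$. For
inert $p$ define
\begin{equation}\label{inert}
\Delta=
\begin{cases}
\displaystyle -1-2\Big\lfloor\frac{k}{p+1}\Big\rfloor
 +2\sum_{1\le j\le k,\ p+1\,\nmid\, j}v(j) & \text{if } f=0,\\[3ex]
\displaystyle -\frac{a}{p+1}-k+2\sum_{1\le j\le k,\ p+1\,\mid\, a+j}(1+v(j))
 & \text{if } f=1,\\[3ex]
\displaystyle (2k+1)\Big(\frac{p}{p^2-1}-\frac{n+1}{2}\Big)
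 +\frac{(-1)^n(p-2b)}{(p+1)\,e_n} & \text{if } f=n+1\ge2,
\end{cases}
\end{equation}
where $a\in\{1,\dots,p\}$ is congruent to $b-k$ modulo $p+1$. For ramified $p$
define
\begin{equation}\label{ramified}
\Delta=
\begin{cases}
\displaystyle -\frac{(-1)^k}{4}+2\sum_{1\le j\le k,\ j\text{ odd}}v(j)
 & \text{if } f=1,\\[3ex]
\displaystyle (2k+1)\Big(\frac{p+1}{4(p-1)}-\frac n2\Big)-\frac{w}{2e_n}
 & \text{if } f=2n\ge 2.
\end{cases}
\end{equation}

\begin{thm}\label{main}
Assume \eqref{hyp}. There is a non-zero $\sL\in R[\![\Gamma_K]\!]$, where $R$ is
the integer ring of a finite extension of $\Q_p$, such that
\[
v\big(L^{\alg}(\varphi)\big)=v\big(\sL(\varphi)\big)+\Delta(\varphi)
\]
for every $\varphi\in\fX$ with $W(\varphi)=+1$.
\end{thm}

The element $\sL$ is the Rubin-type $p$-adic $L$-function of the family. The
theorem yields an asymptotic formula which is uniform in the infinity type. Let
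$p^r$ be the index in $\Gamma_K$ of the decomposition group at $\fp$, so that
$r=0$ if $p\nmid h_K$.

\begin{cor}\label{cor}
Let $\varphi$ run through the members of $\fX$ with $W(\varphi)=+1$.
\begin{itemize}
\item[i)] There are integers $\lambda\ge0$, $n_0\ge1$ and a rational number
$\mu\ge0$, all independent of $k$, such that
\[
v\big(L^{\alg}(\varphi)\big)=\mu+\frac{\lambda}{e_{n+r}}+\Delta(\varphi)
\qquad\text{whenever } n\ge n_0 .
\]
\item[ii)] We always have $v(L^{\alg}(\varphi))\ge\Delta(\varphi)$. If equality
holds for one $\varphi$, then it holds for all of them.
\end{itemize}
\end{cor}

\begin{remark}\leavevmode
\begin{itemize}
\item The main theorem of \cite{BKO3} is the case of Corollary \ref{cor} in which
$k=0$, $b=0$, $p\ge5$ is inert and $p\nmid h_K$. The alternating sum of powers of
$p$ in that paper equals $(p^n+(-1)^np)/(p+1)$.
\item For inert $p$ and $k=b=0$, Burungale, He, Kobayashi and Ota
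\cite[Thm.~1.3]{BHKO} remove the class number hypothesis, allow $p=3$ for one of
the two signs, and compute $\mu$. We do not study $\mu$ here.
\item At ramified primes $\sL$ is due to Burungale, Kobayashi, Nakamura and Ota
\cite{BKNO1}. In \cite{BKNO2} they show that it interpolates $L$-values of all
infinity types up to a $p$-adic period, and leave the valuation of that period
for future work (\cite[\S1.4]{BKNO2}). Theorem \ref{local} determines it.
\end{itemize}
\end{remark}

\subsubsection*{About the proof}
By Kato's reciprocity law for elliptic units and the local sign decomposition of
\cite{BKNO1}, Theorem \ref{main} reduces to a local problem. For a self-dual de
Rham character $\psi$ of $G_\Phi$, one has to find the image of the integral
cohomology under the dual exponential map.

For $k=0$ we compute the covolume of the logarithms of points of a Lubin--Tate
group. This gives the average of the desired valuations over each layer of the
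anticyclotomic tower, which suffices for inert $p$. For ramified $p$ a layer
contains characters of both signs, and we separate them by computing a covolume
over the preceding layer (Section \ref{s:zero}).

The main step is the passage from $k-1$ to $k$ (Section \ref{s:shift}). The
families through $\psi$ and through $\psi\cdot\bar x/x$ both embed in one Banach
representation, and so there is a map between their cohomology groups. We show
that it is diagonal for the two sign decompositions, and that each diagonal entry
is, up to a unit, the square of a half logarithm like those of Pollack \cite{Po}.
At a point with $k\ge1$ the entry is essentially the \emph{ratio} of two periods.
At a point with $k=0$ it is the \emph{product} of two periods which are already
known, and this fixes the absolute value of the unit. Shifting Hodge--Tate weights
at the cost of a logarithmic factor is familiar from the work of Perrin-Riou
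\cite{PR}; the point here is its interplay with the signs.

\subsubsection*{Vistas}
We do not obtain a formula when \eqref{hyp} fails. The group
$\Phi^\times/\Q_p^\times$ then has $p$-torsion and residually trivial characters
occur, so that neither Theorem \ref{lsd} nor Section \ref{s:zero} applies as it
stands. The recent proof of Rubin's conjecture at $p=2$ by Burungale and Kezuka
\cite{BKe} is a natural starting point for these cases.

\section{Self-dual local characters and their periods}\label{s:local}

In this section we attach a rational number $h(\psi)$ to a local character and
state the local main result, Theorem \ref{local}.

\subsection{The set-up}
Let $\cO$ be the integer ring of $\Phi$, $\fp$ its maximal ideal, $q=\#\cO/\fp$
and $e\in\{1,2\}$ the ramification index. Write $c:x\mapsto\bar x$ for the
conjugation, $\eta$ for the quadratic character of $\Q_p^\times$ attached to
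$\Phi$, and $|x|=|x\bar x|_p$. The letter $L$ denotes a sufficiently large finite
extension of $\Phi$ in $\ov\Q_p$, and $R$ its integer ring. We view characters of
$G_\Phi$ as characters of $\Phi^\times$, uniformizers corresponding to geometric
Frobenius elements. The cyclotomic character is then $\kappa(x)=x\bar x|x|$.

For $y\in1+\fp$ and a root of unity $\zeta\ne1$ of $p$-power order,
\begin{equation}\label{krasner}
v(y-\zeta)=v(1-\zeta).
\end{equation}
Indeed $v(y-1)\ge1/(p-1)$, so this could fail only if $\zeta^p=1$ and
$v(y-\zeta)>1/(p-1)$, which Krasner's lemma and \eqref{hyp} rule out.
Consequently $v(y^j-1)=v(y-1)+v(j)$.

The character $\beta(x)=x/\bar x$ identifies $\Phi^\times/\Q_p^\times$ with the
group of elements of norm one. Hence $\Phi^\times/\Q_p^\times=C\times\Gamma$,
where $\Gamma\cong\Z_p$ and $C$ is cyclic of order $p+1$ if $e=1$ and of order $2$
if $e=2$. Fix a generator $\gamma$ of $\Gamma$ and put $u=\beta(\gamma)$, so that
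$v(u^j-1)=1/e+v(j)$. The quotient $\Gamma$ is the Galois group of a totally
ramified $\Z_p$-extension $\Psi_\infty/\Phi$, with layers $\Psi_n$ and
$\Gamma_n=\Gal(\Psi_n/\Phi)$. A character $\chi$ of $\Gamma$ of order $p^n>1$ has
conductor exponent $f(\chi)=n+1$ if $e=1$, and $f(\chi)=2n$ if $e=2$.

A continuous character $\psi:\Phi^\times\to R^\times$ is \emph{self-dual} if its
restriction to $\Q_p^\times$ is $x|x|_p\eta(x)$. Then $\psi\psi^c=\kappa$, where
$\psi^c=\psi\circ c$. By \eqref{hyp}, $\psi$ is therefore residually non-trivial.
The self-dual de Rham characters are
\[
\psi(x)=x\,\beta(x)^k\,|x|^{1/2}\,\xi(x),\qquad k\in\Z,\quad
\xi\text{ of finite order},\quad \xi|_{\Q_p^\times}=\eta .
\]
We call $k$ the \emph{weight} of $\psi$ and write $f$ for the conductor exponent
of $\xi$.

A \emph{disc} is an orbit of self-dual characters under twisting by characters of
$\Gamma$. There are $\#C$ discs, and each contains exactly one character
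$\psi^\circ$ with $k=0$ and $f\le1$, its \emph{centre}. To describe the centres,
put $\varpi=-p$ if $e=1$, and choose $\varpi$ with $\varpi^2\in p\mu_{p-1}$ if
$e=2$. Let $\sF$ be the Lubin--Tate group with logarithm
$\log_\sF(Y)=\sum_{i\ge0}Y^{q^i}/\varpi^i$. Its Tate module affords the character
$\rho$ with $\rho(\varpi)=1$ and $\rho(x)=x$ on $\cO^\times$. Then
$\psi^\circ=\rho\theta$ with $\theta$ of finite order prime to $p$, as follows.
\begin{itemize}
\item If $e=1$, then $\theta$ is trivial on $\Q_p^\times$ and on $\Gamma$, and
equals $\beta^b$ on $C$, with $b\in\{0,\dots,p\}$.
\item If $e=2$, then $\theta$ is quadratic on $\cO^\times$ and
$\theta(\varpi)^2=\eta(\varpi^2)\varpi^2/p$.
\end{itemize}
We use $z(\psi)=(\psi/\psi^\circ)(\gamma)$ as a coordinate on the disc. For $\psi$
of weight $k$ we have $z(\psi)=\zeta u^k$, with $\zeta$ a root of unity of some
order $p^n$. Here $n=0$ if $f\le1$, and otherwise $f=n+1$ or $f=2n$ according as
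$e=1$ or $e=2$.

\subsection{Signs}
Fix a non-trivial additive character $\be$ of $\Phi/\Q_p$. For $\xi$ as above, the
root number $\varepsilon(\xi)=\varepsilon(\frac12,\xi,\be)$ is $\pm1$, and
$\varepsilon(\xi^{-1})=\eta(-1)\varepsilon(\xi)$. Put
\[
\varepsilon(\psi)=\operatorname{sgn}(2k+1)\,\varepsilon(\xi),\qquad
w(\psi)=\varepsilon(\psi)\,\varepsilon(\psi^\circ),
\]
where $\psi^\circ$ is the centre of the disc of $\psi$. We call
$\varepsilon(\psi)$ the \emph{sign} of $\psi$. Let $\ur$ be the unramified
quadratic character of $\Phi^\times$. The following facts are known
(cf.~\cite[\S1.3]{BKNO1}).

\begin{lem}\label{signs}\leavevmode
\begin{itemize}
\item[i)] If $e=1$, then $(-1)^f\varepsilon(\xi)$ does not depend on $\xi$.
\item[ii)] If $e=2$, then $\varepsilon(\xi\cdot\ur)=(-1)^f\varepsilon(\xi)$. If
moreover $f=1$ and $\chi\ne1$ is a character of $\Gamma$ of finite order, then
$\varepsilon(\xi\chi^a)=\big(\frac ap\big)\varepsilon(\xi\chi)$ for $p\nmid a$.
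\end{itemize}
\end{lem}

\begin{proof}
Twisting by $\ur$ multiplies $\varepsilon(\xi)$ by $(-1)^{f+m}$, where $\fp^m$ is
the largest fractional ideal killed by $\be$. If $e=1$, then $\xi\cdot\ur$ is
trivial on $\Q_p^\times$ and has root number $1$ by \cite{FQ}. If $e=2$, then $m$
is even because $\fp^{2i}\subset\Q_p+\fp^{2i+1}$. Finally let $\chi$ have order
$p^n$. Then $y\mapsto\xi\chi(1+y)$ is a character of $\fp^n$ which kills
$\fp^n\cap\Q_p$, so it equals $\be(a_\chi y)$ for some $a_\chi\in\Q_p^\times$. The
usual evaluation of a Gauss sum of even conductor gives
$\varepsilon(\xi\chi)=\xi\chi(a_\chi)^{-1}\be(a_\chi)=\eta(a_\chi)$, and we may
take $a_{\chi^a}=a\,a_\chi$.
\end{proof}

For a disc, put $\Lambda=R[\![\Gamma]\!]$ and let $\bpsi:G_\Phi\to\Lambda^\times$
be the product of $\psi^\circ$ and the tautological character. A subscript $\psi$
will denote specialization at $\psi$. The next theorem generalizes Rubin's
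conjecture, proved in \cite{BKO1}.

\begin{thm}[Burungale--Kobayashi--Nakamura--Ota]\label{lsd}
The $\Lambda$-module $H^1(\Phi,\Lambda(\bpsi))$ has a basis $x_+,x_-$ such that,
for every de Rham $\psi$ in the disc, $x_{-\varepsilon(\psi),\psi}$ generates
$\Hf(\Phi,R(\psi))$.
\end{thm}

This is \cite[Thm.~1.3]{BKNO1} for the induction of $\Lambda(\bpsi)$ to
$G_{\Q_p}$, which is symplectic self-dual and has no residual invariants. The sign
used there is $\operatorname{sgn}(2k+1)(-1)^k\varepsilon(\mathrm{Ind}\,\xi)$. Let
$\delta\ne0$ have trace zero. By inductivity, $\varepsilon(\mathrm{Ind}\,\xi)$ is
a constant multiple of $\xi(\delta)^{-1}\varepsilon(\xi)$. Also
$\psi(\delta)=\delta|\delta|^{1/2}(-1)^k\xi(\delta)$ is constant on the disc,
since the class of $\delta$ lies in $C$. So that sign agrees with
$\varepsilon(\psi)$ up to a constant, which we absorb in the labelling.

For a finite $\Lambda$-module $N$, the groups $H^0$ and $H^2$ of $N(\bpsi)$
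vanish. It follows that
\begin{equation}\label{bc}
H^1(\Phi,N(\bpsi))=Nx_+\oplus Nx_- .
\end{equation}
By passing to limits, the same holds for finitely generated $N$, and for the
affinoid algebra of a closed subdisc.

\subsection{Periods}
Let $t\in\BdR^+$ be the period of $\Z_p(1)$. A non-zero $y\in\BdR$ is $t^my_0$ with
$y_0\in(\BdR^+)^\times$, and we define $v(y)$ to be the valuation of the image of
$y_0$ in $\C_p$. This is a $G_{\Q_p}$-invariant homomorphism extending $v$ on
$\ov\Q_p^\times$.

For a de Rham character $\psi$ of $G_\Phi$ we have
\[
D_{\mathrm{dR}}(L(\psi))=D_1(\psi)\oplus D_c(\psi),\qquad
D_\sigma(\psi)=\big(\BdR\otimes_{\Phi,\sigma}L(\psi)\big)^{G_\Phi}.
\]
An extension of $\sigma$ to $L\to\ov\Q_p$ embeds the line $D_\sigma(\psi)$ in
$\BdR$, and so defines $v$ on it. Another extension changes the embedding by an
element of $G_\Phi$ and a unit, and gives the same $v$.

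Now let $\psi$ be self-dual. Then $\mathrm{Fil}^0$ is $D_c(\psi)$ for $k\ge0$ and
$D_1(\psi)$ for $k<0$. As $|\cdot|^{1/2}\xi$ is neither $1$ nor $|\cdot|$, the
Bloch--Kato map $\exp$ is an isomorphism from the other summand onto
$\Hf(\Phi,L(\psi))$, and $\exp^*:H^1(\Phi,L(\psi))\to\mathrm{Fil}^0$ is onto with
kernel $\Hf$ (\cite[\S3]{BK}). Put
\[
d(\psi)=\min\big\{v(\exp^*x)\ \big|\ x\in H^1(\Phi,R(\psi))\big\}
=v\big(\exp^*x_{\varepsilon(\psi),\psi}\big).
\]

\begin{lem}\label{dual}
We have $d(\psi^c)=d(\psi)$, and $d(g\circ\psi)=d(\psi)$ for $g\in G_\Phi$. If $x$
generates $\Hf(\Phi,R(\psi))$, then $v(\exp^{-1}x)=-d(\psi)$.
\end{lem}

\begin{proof}
The first two claims hold by transport of structure, using a lift of $c$ acting on
$\BdR$ and using $g$ acting on the coefficients. By Tate duality $x$ pairs to a
unit with a generator $x'$ of $H^1(\Phi,R(\psi^c))/\Hf$. Since $\exp^*$ is adjoint
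to $\exp$, this means that the product $\exp^{-1}(x)\exp^*(x')$ in
$D_\sigma(\kappa)=Lt^{-1}$ has valuation $0$.
\end{proof}

\subsection{Main result}
Let $\Omega_p\in t\BdR^+$ be the period of $d\log_\sF$ along a generator of the
Tate module of $\sF$. For $\psi$ of weight $k\ge0$ put
\[
h(\psi)=d(\psi)+v(k!)-(2k+1)\,v(\Omega_p).
\]
For $e=1$ and $k=b=0$, this is the valuation of the generalized Gauss sum of
\cite{BKO3}.

\begin{thm}\label{local}
Let $\psi$ be a self-dual de Rham character of weight $k\ge0$. Then $h(\psi)$ is
given by \eqref{inert} if $e=1$, with $b$ the invariant of its disc, and by
\eqref{ramified} if $e=2$, with $w=w(\psi)$.
\end{thm}

\section{The valuation of periods in weight zero}\label{s:zero}

Here we prove Theorem \ref{local} for $k=0$.

\subsection{The set-up}
Fix a disc with centre $\psi^\circ=\rho\theta$, and $n\ge0$ with
$\mu_{p^n}\subset L$. By the sign of a character $\chi$ of $\Gamma_n$ we mean that
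of $\psi^\circ\chi$, and we write $h(\chi)$, $w(\chi)$ likewise. Let $M/\Phi$ be
the extension cut out by $\theta$, put $M_n=M\Psi_n$, and let $\fm_n$ be the
maximal ideal of $M_n$. The functor
$N\mapsto N^\theta=(N\otimes_\cO R(\theta))^{\Gal(M/\Phi)}$ is exact. The
$L$-vector space $U_n=M_n^\theta$ has dimension $p^n$ and contains two
$\Gamma_n$-stable lattices
\[
\cA_n=\fm_n^\theta,\qquad \cB_n=\log_\sF\big(\sF(\fm_n)^\theta\big).
\]
Let $j:U_n\to\ov\Q_p$ be induced by multiplication $M_n\otimes_\Phi L\to\ov\Q_p$.
For a lattice $N\subset U_n$ with basis $(y_l)$, put
\[
\vol(N)=v\big(\det(j(\gamma^iy_l))_{0\le i,l<p^n}\big).
\]

The Kummer map identifies $\sF(\fm_n)^\theta$ with $\Hf(\Psi_n,R(\psi^\circ))$,
and $\exp^{-1}$ with $\Omega_p^{-1}\log_\sF$ (\cite[Ex.~3.10.1]{BK}). This module
is torsion-free by \eqref{bc}, so $\log_\sF$ is injective on it. Let $P_\chi$
generate the $\chi^{-1}$-eigenspace of $\cB_n$. By inflation and restriction this
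eigenspace is $\Hf(\Phi,R(\psi^\circ\chi))$, and Lemma \ref{dual} gives
\begin{equation}\label{hP}
h(\chi)=-v(jP_\chi).
\end{equation}

By Shapiro's lemma and \eqref{bc}, $H^1(\Psi_n,R(\psi^\circ))$ is free over
$R[\Gamma_n]$ on $x_+,x_-$. By Theorem \ref{lsd}, an element lies in $\Hf$ exactly
when its $x_\pm$-coordinate vanishes at all $\chi$ of sign $\pm$. Therefore
\begin{equation}\label{structure}
\cB_n\cong R[Y]/(\omega_n^+)\oplus R[Y]/(\omega_n^-),\qquad
\omega_n^\pm=\prod_{\chi\text{ of sign }\pm}\big(Y-\chi(\gamma)^{-1}\big),
\end{equation}
where $\chi$ runs over characters of $\Gamma_n$ and $\gamma$ acts as $Y$. The
generators of the summands are the signed local points of \cite{BKO2,BKNO2}.

\subsection{Covolumes}
If $e=2$ put $\vartheta_n=1/4$. If $e=1$ let $\vartheta_n\in(0,1]$ be congruent to
$(-1)^nb/(p+1)$ modulo $\Z$.

\begin{lem}\label{vol}
We have $\vol(\cB_n)=\vol(\cA_n)=\vartheta_n+\frac1{2e}\sum_\chi f(\chi)$, the sum
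being over the characters of $\Gamma_n$.
\end{lem}

\begin{proof}
For large $m$ the logarithm maps $\sF(\fm_n^m)$ onto $\fm_n^m$, and
$\sF(\fm_n)/\sF(\fm_n^m)$ has the same graded pieces as $\fm_n/\fm_n^m$. So
$(\fm_n^m)^\theta$ has the same index in $\cA_n$ and in $\cB_n$.

The field $L_0=\Phi(\theta)$ is unramified over $\Phi$. Choose a basis $y_0$ of
$U_0$ defined over $L_0$, and a uniformizer $\varpi_n$ of $\Psi_n$. Since
$\Psi_n\otimes_\Phi L_0$ is a field with uniformizer $\varpi_n$,
\begin{equation}\label{An}
\cA_n=y_0\cdot(\varpi_n^m\cO_{\Psi_n}\otimes_\cO R),
\end{equation}
where now $m$ is the least integer with $v(jy_0)+m/(ep^n)>0$. Inertia acts on
$jy_0$ through $\theta^{-1}$. If $e=1$, then $\theta^{-1}\equiv\rho^{(p-1)b}$
modulo $p$, so that $v(jy_0)\equiv b/(p+1)$ modulo $\Z$. If $e=2$, then
$v(jy_0)\equiv1/4$ modulo $\frac12\Z$. In both cases
$p^nv(jy_0)+m/e=\vartheta_n$. The conductor-discriminant formula for
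$\Psi_n/\Phi$ finishes the proof.
\end{proof}

\begin{prop}\label{average}
We have $h(1)=-\vartheta_0$. For $n\ge1$, let $\Pi_n$ be the number of unordered
pairs of characters of $\Gamma_n$ of opposite signs, at least one of which has
order $p^n$. Then
\[
\sum_{\chi\text{ of order }p^n}\Big(h(\chi)+\frac{f(\chi)}{2e}\Big)
=\frac{\Pi_n}{e_n}+\vartheta_{n-1}-\vartheta_n .
\]
\end{prop}

\begin{proof}
Let $F\in R[Y]$ be monic with distinct roots $\zeta\in R$. The eigenspaces of
$R[Y]/(F)$ are generated by the polynomials $F/(Y-\zeta)$. Evaluation at the roots
shows that their determinant in the monomial basis has valuation
$\frac12v(\operatorname{disc}F)$. Computing the volume of $\bigoplus_\chi RP_\chi$
directly and by \eqref{structure}, we get
\[
\sum_\chi v(jP_\chi)+\tfrac12v\big(\operatorname{disc}(\omega_n^+\omega_n^-)\big)
=\vol(\cB_n)+\tfrac12v\big(\operatorname{disc}(\omega_n^+)
\operatorname{disc}(\omega_n^-)\big).
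\]
By \eqref{hP} and Lemma \ref{vol} this says that
\[
\sum_\chi\Big(h(\chi)+\frac{f(\chi)}{2e}\Big)
=v\big(\operatorname{Res}(\omega_n^+,\omega_n^-)\big)-\vartheta_n .
\]
Subtract the same identity for $n-1$. By Lemma \ref{signs}, the quotient of a pair
counted by $\Pi_n$ has order $p^n$, so each pair contributes $1/e_n$ to the
valuation of the resultant.
\end{proof}

\subsection{Resolvents in the ramified case}
In this subsection $e=2$ and $n\ge1$. For a character $\chi$ of a subgroup $G$ of
$\Gamma_n$, write $\langle y|\chi\rangle=\sum_{g\in G}\chi(g)\,gy$. For $\chi$ of
order $p^n$ put $\varrho(\chi)=\min_{y\in\cB_n}v(j\langle y|\chi\rangle)$. If
$\chi$ has sign $\pm$, then \eqref{structure} shows that
$\langle\cB_n|\chi\rangle$ is generated by $\omega_n^\mp(\chi(\gamma)^{-1})P_\chi$.
By Lemma \ref{signs}, $\omega_n^\mp$ has degree $(p^n-w(\chi))/2$ and each of its
factors contributes $1/e_n$. Thus
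\begin{equation}\label{rho}
\varrho(\chi)=-h(\chi)+\frac{p^n-w(\chi)}{2e_n}.
\end{equation}

\begin{prop}\label{resolvent}
The number $\varrho(\chi)$ is the same for all $\chi$ of order $p^n$.
\end{prop}

Let $H=\Gal(\Psi_n/\Psi_{n-1})$, with generator $\tau=\gamma^{p^{n-1}}$. The upper
ramification breaks of $\Gamma_n$ are $1,3,\dots,2n-1$, so the lower break of $H$
is $\ell=1+2(p+\dots+p^{n-1})$. Put $\fb=\ell/(2p^n)$, and note that
$\frac1{2p}\le\fb<\frac1{p-1}$. For $x\in M_n^\times$,
\begin{equation}\label{break}
v(\tau x-x)\ge v(x)+\fb,\quad\text{with equality if }v(x)\notin v(M_{n-1}^\times).
\end{equation}
The idea of comparing the logarithm with the identity modulo the preceding layer
comes from \cite[\S8]{Ko} and \cite[\S4]{BKO3}.

\begin{lem}\label{AB}
We have $\cB_n+U_{n-1}=\cA_n+U_{n-1}$.
\end{lem}

\begin{proof}
By \eqref{break}, any $y\in M_n$ is congruent modulo $M_{n-1}$ to an element of
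valuation $v(\tau y-y)-\fb$. Let $0\neq x\in\fm_n$, so $v(x)\ge1/(4p^n)$. Since
$\fb<\frac1{p-1}\le p\fb$, we have $v((\tau x/x)^{p^i}-1)\ge p\fb+i-1$ for
$i\ge1$. Hence
\[
v\big((\tau-1)\,x^{p^i}/\varpi^i\big)-\fb\ \ge\ p\,v(x)+(p-1)\fb-\tfrac12 .
\]
The right-hand side is at least $\frac14-\frac1{2p}$ if $n=1$, and at least
$\frac12-\frac1p$ if $n\ge2$, so it is positive. Thus
$\log_\sF x\in\fm_n+M_{n-1}$, which gives the inclusion $\subset$. Taking
$H$-invariants shows that $\cA_n\cap U_{n-1}=\cA_{n-1}$ and
$\cB_n\cap U_{n-1}=\cB_{n-1}$. By Lemma \ref{vol} for $n$ and $n-1$, the images of
$\cA_n$ and $\cB_n$ in $U_n/U_{n-1}$ have the same covolume, and so they coincide.
\end{proof}

\begin{proof}[Proof of Proposition \ref{resolvent}]
Let $\alpha\ne1$ be a character of $H$. By Lemma \ref{AB},
\[
N_\alpha:=\langle\cB_n|\alpha\rangle=\langle\cA_n|\alpha\rangle .
\]
This lattice has rank $p^{n-1}$. Define $\vol(N_\alpha)$ as before, with
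$0\le i,l<p^{n-1}$. We compute it in two ways.

The characters $\chi$ extending $\alpha$ are conjugate over $L_0(\mu_p)$ and have
the same sign. By \eqref{rho} and Lemma \ref{dual} they have the same
$\varrho(\chi)$. Let $y$ generate the corresponding summand in \eqref{structure}.
The other summand is killed by $\langle\,\cdot\,|\alpha\rangle$, so $N_\alpha$ has
the basis $\gamma^l\langle y|\alpha\rangle$, $0\le l<p^{n-1}$. The matrix
$(j\gamma^{i+l}\langle y|\alpha\rangle)_{i,l}$ sends the vector
$(\chi(\gamma)^l)_l$ to $j\langle y|\chi\rangle\cdot(\chi(\gamma)^{-i})_i$.
Therefore
\[
\vol(N_\alpha)=p^{n-1}\varrho(\chi).
\]

It remains to see that $\vol(N_\alpha)$ is independent of $\alpha$. As
$\ell\equiv1$ modulo $p$, \eqref{break} gives
$v((\tau-1)^i\varpi_n)=v(\varpi_n)+i\fb$ for $0\le i<p$, and these values are
distinct modulo $v(\Psi_{n-1}^\times)$. So
$\varpi_n^m\cO_{\Psi_n}=\bigoplus_i\fa_i(\tau-1)^i\varpi_n$ for certain fractional
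ideals $\fa_i$ of $\Psi_{n-1}$. Put $\zeta=\alpha(\tau)$. By \eqref{An},
\[
N_\alpha=y_0\cdot J\cdot\langle\varpi_n|\alpha\rangle,\qquad
J=\sum_{i=0}^{p-1}\fa_i\otimes(\zeta-1)^iR\ \subset\ \Psi_{n-1}\otimes_\Phi L ,
\]
and $J$ does not depend on $\alpha$. So it suffices to show that
$v(j\langle\varpi'|\alpha\rangle)$ is independent of $\alpha$ for each uniformizer
$\varpi'=\gamma^i\varpi_n$. Modulo $pR[H]$,
\[
\sum_{l=0}^{p-1}(\zeta\tau)^l\equiv\big(\zeta(\tau-1)+(\zeta-1)\big)^{p-1}.
\]
Apply this to $\varpi'$ and expand. Since $\fb<v(\zeta-1)=1/(p-1)$, the term
$\zeta^{p-1}(\tau-1)^{p-1}\varpi'$ has strictly smaller valuation than all others,
including the multiples of $p$. Hence
$v(j\langle\varpi'|\alpha\rangle)=v(\varpi_n)+(p-1)\fb$.
\end{proof}

\subsection{Proof of Theorem \ref{local} for $k=0$}
For $n=0$ the claim is $h(1)=-\vartheta_0$. Let $\chi$ have order $p^n>1$.

Suppose that $e=1$. All such $\chi$ are conjugate over $\Phi$, so they have the
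same $h(\chi)$. By Lemma \ref{signs} the number of characters of $\Gamma_n$ of the
opposite sign is
\[
\frac{\Pi_n}{e_n}=\frac{p^n+(-1)^np}{p+1}\quad(b=0),\qquad
\frac{\Pi_n}{e_n}=\frac{p^n-(-1)^n}{p+1}\quad(b\ne0).
\]
The difference $\vartheta_{n-1}-\vartheta_n$ is $0$ in the first case and
$(-1)^n(1-\frac{2b}{p+1})$ in the second. In both, Proposition \ref{average} gives
\[
h(\chi)=-\frac{n+1}2+\frac{p^n+(-1)^n(p-2b)}{(p+1)e_n},
\]
which is \eqref{inert}.

Suppose that $e=2$. Half of the $\chi$ have each sign, so
$\Pi_n=\frac{e_n}2(\frac{e_n}2+p^{n-1})$. By Proposition \ref{average} the mean of
$h(\chi)$ is $\frac{p+1}{4(p-1)}-\frac n2$, while the mean of $w(\chi)$ is $0$. By
\eqref{rho} and Proposition \ref{resolvent}, $h(\chi)+w(\chi)/(2e_n)$ is constant.
This gives \eqref{ramified}. \qed

\section{Change of weight}\label{s:shift}

This section relates periods of consecutive weights and completes the proof of
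Theorem \ref{local}. Put $\psi^\flat=\psi\beta^{-1}$, which has the same $\xi$ as
$\psi$ and weight one less. For $\psi_0$ of weight $0$ put
$\psi_0^*=(\psi_0^\flat)^c$, which is obtained from $\psi_0$ by inverting $\xi$.

\begin{thm}\label{shift}
Let $\psi$ have weight $k\ge1$, and let $\psi_0$ be a character of weight $0$ with
the same sign and in the same disc. Let $Z$ be the set of coordinates of the
characters of weight $0$ and opposite sign in this disc. Then
\[
h(\psi)-h(\psi^\flat)=h(\psi_0)+h(\psi_0^*)+2\Sigma,\qquad
\Sigma=\sum_{\zeta\in Z}v\Big(\frac{z(\psi)-\zeta}{z(\psi_0)-\zeta}\Big),
\]
where almost all terms of $\Sigma$ vanish.
\end{thm}

\subsection{The set-up}
Let $B_e=B_{\mathrm{cris}}^{\mathrm{Frob}=1}$. For
$y\in\BdR\otimes_{\Q_p}\Phi=\BdR\times\BdR$ write $y_1,y_c$ for the two
components. The character $\beta$ is the product of $\rho$, $(c\circ\rho)^{-1}$
and the unramified character $\varpi\mapsto\varpi/\bar\varpi=\pm1$. These are
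crystalline, with linearized Frobenius $\varpi^{-1}$, $\bar\varpi$ and
$\varpi/\bar\varpi$. So $D_{\mathrm{cris}}(\beta^{\pm1})$ is generated by a
Frobenius invariant vector, and there is
\[
\ft\in(B_e\otimes_{\Q_p}\Phi)^\times\quad\text{with}\quad
g\ft=\beta(g)\ft\quad(g\in G_\Phi).
\]
The Hodge--Tate weights of $\beta$ show that $\ft_1/t$ and $t\,\ft_c$ are units of
$\BdR^+$. Put
\[
\W=\{y\in B_e\otimes_{\Q_p}\Phi\ |\ y_1\in t^{-1}\BdR^+,\ y_c\in\BdR^+\}.
\]
This is a closed subspace of the Banach space
$t^{-1}(B^+_{\mathrm{cris}})^{\mathrm{Frob}=p}\otimes_{\Q_p}\Phi$. The fundamental
exact sequence $0\to\Q_p\to B_e\to\BdR/\BdR^+\to0$, applied to $\W$ and to
$\ft\W$, gives exact sequences
\begin{equation}\label{seq}
0\to\Phi\to\W\xrightarrow{\,y_1\,}\C_p(-1)\to0,\qquad
0\to\Phi\,\ft^{-1}\to\W\xrightarrow{\,y_c\,}\C_p\to0 .
\end{equation}

Let $S$ be the affinoid $L$-algebra of a closed subdisc centred at $z=1$. We take
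it, and $L$, so large that it contains $\psi$, $\psi_0$ and weight $0$ points of
both signs, and that all its weight $0$ points are $L$-rational. Put
\[
s=\log z/\log u\in S .
\]
This function takes the value $k$ at characters of weight $k$. Its zeros are the
characters of weight $0$, and they are simple. Let $V=S(\bpsi)$ and
$V^\flat=\ft^{-1}V\cong S(\bpsi\beta^{-1})$. Tensoring \eqref{seq} with $V$ gives
topologically split exact sequences
\[
0\to V\to\W\hot_\Phi V\to Q_1\to0,\qquad
0\to V^\flat\to\W\hot_\Phi V\to Q_c\to0 .
\]

\begin{lem}\label{tate}
For $\sigma\in\{1,c\}$ we have $H^0(\Phi,Q_\sigma)=0$ and $s\,H^1(\Phi,Q_\sigma)=0$.
\end{lem}

\begin{proof}
The character $\psi^\circ$ has Hodge--Tate weight $1$ at $\sigma=1$ and $0$ at
$\sigma=c$. So $Q_\sigma\cong\C_p\hot_{\Phi,\sigma}S$, where $G_\Phi$ acts on $S$
through $\gamma\mapsto z$. By Tate \cite[\S3]{Ta}, its $H^0$ and $H^1$ are the
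kernel and cokernel of $z\gamma-1$ on $\widehat\Psi_\infty\hot S$. Moreover
$\widehat\Psi_\infty=\Psi_m\oplus Y_m$, where $\gamma^{p^m}-1$ has an inverse on
$Y_m$ which is bounded independently of $m$. For large $m$ the operator
$(z\gamma)^{p^m}-1$, and hence $z\gamma-1$, is thus invertible on $Y_m\hot S$. On
$\Psi_m\otimes S\cong S[\Gamma_m]$, the map $z\gamma-1$ is injective with cokernel
$S/(z^{p^m}-1)$. Finally $z^{p^m}-1$ divides $s$.
\end{proof}

So $H^1(\Phi,V)$ and $H^1(\Phi,V^\flat)$ are submodules of $H^1(\Phi,\W\hot V)$,
and multiplication by $s$ carries each into the other. We obtain $S$-linear maps
\[
A:H^1(\Phi,V)\to H^1(\Phi,V^\flat),\qquad
A':H^1(\Phi,V^\flat)\to H^1(\Phi,V),\qquad A'A=s^2 .
\]

\subsection{Specialization}
For a de Rham point $\psi'$ of the subdisc, the equality
$\BdR\otimes V_{\psi'}=\BdR\otimes V^\flat_{\psi'}$ identifies $D_\sigma(\psi')$
with $D_\sigma(\psi'^\flat)$. In the standard bases this identification is
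multiplication by $\ft_\sigma$, and we denote it by $\ft$.

\begin{prop}\label{special}
Let $\psi'$ be a point of weight $k'$, and let $x\in H^1(\Phi,V)$,
$x'\in H^1(\Phi,V^\flat)$.
\begin{itemize}
\item[i)] We have $\exp^*((Ax)_{\psi'})=k'\,\ft\exp^*(x_{\psi'})$.
\item[ii)] If $k'=0$, then $(Ax)_{\psi'}=\pm\exp(\ft\exp^*x_{\psi'})$ and
$(A'x')_{\psi'}=\pm\exp(\ft^{-1}\exp^*x'_{\psi'})$.
\end{itemize}
\end{prop}

\begin{proof}
We use Kato's description \cite[Ch.~II, \S1.2]{Ka1} of the dual exponential: the
image of $x_{\psi'}$ in $H^1(\Phi,\BdR^+\otimes V_{\psi'})$ is the class of the
cocycle $\log\kappa\cdot\exp^*(x_{\psi'})$. Cup product with $\log\kappa$ is
injective on the invariants of $\BdR\otimes V_{\psi'}$ and of
$\C_p\otimes V_{\psi'}$.

Represent $x$ by a cocycle $x(g)$. By construction $Ax$ is represented by
\begin{equation}\label{cocycle}
g\mapsto s\,x(g)-(g-1)y,
\end{equation}
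where $y\in\W\hot V$ has image $\bar y\in Q_c$ satisfying $(g-1)\bar y=s\,x(g)$ in
$Q_c$. So $(Ax)_{\psi'}$ and $k'x_{\psi'}$ agree in
$H^1(\Phi,\BdR\otimes V_{\psi'})$, which proves i).

Let $k'=0$. Then $\bar y_{\psi'}$ is an invariant of
$\C_p\otimes_{\Phi,c}V_{\psi'}$, that is, an element of $D_c(\psi')$. The element
$y_{\psi'}$ of $B_e\otimes V^\flat_{\psi'}$ maps to $(0,\bar y_{\psi'})$ in
$(\BdR/\BdR^+)\otimes V^\flat_{\psi'}$. By \eqref{cocycle} and the definition of
$\exp$ as a connecting homomorphism,
\[
(Ax)_{\psi'}=-\exp(\ft\,\bar y_{\psi'}).
\]
To identify $\bar y_{\psi'}$, pass to the first order neighbourhood $L[s]/(s^2)$
of $\psi'$. There $\bpsi=\psi'\cdot(1+s\log\beta)$. Write
$\bar y=\bar y_{\psi'}+s\bar y'$. The coefficient of $s$ in $(g-1)\bar y=s\,x(g)$
gives
\[
x_{\psi'}(g)=\log\beta(g)\cdot\bar y_{\psi'}+(g-1)\bar y'
\quad\text{in }\C_p\otimes_{\Phi,c}V_{\psi'} .
\]
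The image of $t\,\ft_c$ in $(\C_p\otimes_{\Phi,c}\Phi)^\times$ transforms by
$\kappa\beta$. Taking its logarithm shows that $\log\kappa+\log\beta$ is a
coboundary in $\C_p\otimes_{\Phi,c}\Phi$. Hence
$\bar y_{\psi'}=-\exp^*(x_{\psi'})$, which proves the formula for $A$. The one for
$A'$ follows by the same argument with $(V,c,\ft)$ replaced by
$(V^\flat,1,\ft^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shift}]
By \eqref{bc}, $H^1(\Phi,V)$ has the basis $x_\pm$. The family $V^\flat$ is a
closed subdisc of the disc of $\psi^\flat$, so $H^1(\Phi,V^\flat)$ has a
corresponding basis $x^\flat_\pm$. Note that
\[
\varepsilon(\psi'^\flat)=\varepsilon(\psi')\ \text{ if }k'\ge1,\qquad
\varepsilon(\psi'^\flat)=-\varepsilon(\psi')\ \text{ if }k'=0 .
\]

Let $\epsilon$ be either sign. If $\psi'$ has weight $k'\ge1$ and sign
$-\epsilon$, then $\exp^*$ kills $x_{\epsilon,\psi'}$, and so it kills
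$(Ax_\epsilon)_{\psi'}$ by Proposition \ref{special} i). Thus the
$x^\flat_{-\epsilon}$-coordinate of $Ax_\epsilon$ vanishes at $\psi'$. The subdisc
contains infinitely many such points: twist a weight $0$ point of sign
$-\epsilon$ by the positive powers of $\beta^{\#C}$. A non-zero element of $S$ has
finitely many zeros. Hence $A$ is diagonal, and therefore so is $A'$:
\[
Ax_\epsilon=a_\epsilon x_\epsilon^\flat,\qquad
A'x^\flat_\epsilon=a'_\epsilon x_\epsilon,\qquad a_\epsilon a'_\epsilon=s^2 .
\]
By Proposition \ref{special} ii), $a_\epsilon$ is non-zero at the weight $0$
points of sign $\epsilon$, and $a_\epsilon'$ is non-zero at those of sign
$-\epsilon$. So $a_\epsilon$ has a double zero at each of the latter points, and
no other zeros.

Take $\epsilon=\varepsilon(\psi)$. A unit of $S$ has the same valuation at all
points, whence
\[
v(a_\epsilon(\psi))-v(a_\epsilon(\psi_0))=2\Sigma .
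\]
(The $\zeta\in Z$ outside the subdisc contribute $0$.) On the other hand,
Proposition \ref{special} i) at $\psi$, and Proposition \ref{special} ii) at
$\psi_0$ together with Lemma \ref{dual}, give
\begin{align*}
v(a_\epsilon(\psi))+d(\psi^\flat)&=v(k)+v(\ft_c)+d(\psi),\\
v(a_\epsilon(\psi_0))-d(\psi_0^*)&=v(\ft_c)+d(\psi_0).
\end{align*}
Subtracting, we find
$d(\psi)-d(\psi^\flat)+v(k)=d(\psi_0)+d(\psi_0^*)+2\Sigma$. It remains to subtract
$2v(\Omega_p)$ from both sides.
\end{proof}

\subsection{Proof of Theorem \ref{local}}
We use induction on $k$. It suffices to check that Theorem \ref{shift} gives the
same increment from $\psi^\flat$ to $\psi$ as \eqref{inert} and \eqref{ramified}.
Both $\psi\mapsto\psi^\flat$ and $\psi_0\mapsto\psi_0^*$ preserve $f$. If $e=1$,
they replace $b$ by $b-1$ and by $-b$ modulo $p+1$. If $e=2$, the first twists the
centre by $\ur$ and so changes $w$ to $-w$ by Lemma \ref{signs}, while the second
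preserves $w$. Write $z(\psi)=\zeta u^k$ with $\zeta$ of order $p^n$.

Suppose that $n\ge1$, and take $\psi_0$ with $z(\psi_0)=\zeta$. Its $\xi$ differs
from that of $\psi$ by a character of $C$, so it has the same sign by Lemma
\ref{signs}. By \eqref{krasner} we have $\Sigma=0$. By Section \ref{s:zero} the
increment is therefore
\[
2\Big(\frac p{p^2-1}-\frac{n+1}2\Big)+\frac{(-1)^n}{(p+1)e_n}\cdot
\begin{cases}2p&(b=0)\\-2&(b\ne0)\end{cases}
\qquad\text{or}\qquad
2\Big(\frac{p+1}{4(p-1)}-\frac n2\Big)-\frac w{e_n},
\]
according as $e=1$ or $e=2$. These are the required values.

Suppose that $n=0$, and put $m=v(u^k-1)=1/e+v(k)$. If $e=1$, then $b\equiv k$ for
$f=0$ and $b\equiv a+k$ for $f=1$. If $e=2$, then $w=(-1)^k$. We choose $\psi_0$ of
the sign of $\psi$, with $z(\psi_0)$ of least possible order. Section \ref{s:zero}
and \eqref{krasner} give the following table.
\[
\renewcommand{\arraystretch}{1.4}
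\begin{array}{l|c|c|c|c}
 &\text{order of }z(\psi_0)&h(\psi_0)+h(\psi_0^*)&\Sigma&h(\psi)-h(\psi^\flat)\\
\hline
e=1,\ f=0,\ b=0&1&-2&0&-2\\
e=1,\ f=0,\ b\ne0&p&\frac2{p-1}-2&m-\frac1{p-1}&2v(k)\\
e=1,\ f=1,\ b\ne0&1&-1&0&-1\\
e=1,\ f=1,\ b=0&p^2&\frac2{p-1}-3&m+1-\frac1{p-1}&1+2v(k)\\
e=2,\ k\text{ even}&1&-\frac12&0&-\frac12\\
e=2,\ k\text{ odd}&p&\frac2{p-1}-\frac12&m-\frac1{p-1}&\frac12+2v(k)
\end{array}
\]
The last column again agrees with \eqref{inert} and \eqref{ramified}. \qed

\section{The valuation of central $L$-values}\label{s:global}

In this section we combine Theorem \ref{local} with elliptic units to prove the
results of the introduction.

\subsection{The $p$-adic $L$-function}
The reciprocity map at $\fp$ embeds $\Gamma$ in $\Gamma_K$ with index $p^r$. For
$\varphi\in\fX$, the restriction $\psi$ of $\hat\varphi$ to $G_\Phi$ is self-dual
of weight $k$, and $\xi$ is the inverse of the unitary component of $\varphi$ at
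$\fp$. Characters of $\Gamma$ extend to $\Gamma_K$, so $\varphi\mapsto\psi$ maps
$\fX$ onto the points of weight $k\ge0$ of one disc. The local and global meanings
of $f$ and $b$ agree. Changing $\varphi_0$ within its family merely twists the
Iwasawa algebra, so we may assume that $\varphi_0$ lies over the centre
$\psi^\circ$.

\begin{lem}\label{root}
For $\varphi\in\fX$ we have $W(\varphi)=W(\varphi_0)\,w(\psi)$.
\end{lem}

\begin{proof}
Factor $W(\varphi)$ into local root numbers, using an additive character of
$\mathbb{A}_K/(K+\mathbb{A}_\Q)$. The two factors above a split prime have product
$1$. At a non-split prime $l\ne p$, the character $\varphi/\varphi_0$ is
unramified and trivial on $\Q_l^\times$. Its local component thus has order at
most $2$, and is trivial since $p$ is odd. The archimedean factor depends only on
the sign of $2k+1$. So only the factor at $\fp$ varies, and it is a constant
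multiple of $\varepsilon(\psi)$.
\end{proof}

Put $\Lambda_K=R[\![\Gamma_K]\!]$, and let $\bphi:G_K\to\Lambda_K^\times$ be the
product of $\hat\varphi_0$ and the tautological character. Let
$\Omega_{E,p}\in\BdR$ be the period of $\omega$ along the generator of $T_pE$
given by $\Omega$. Over $\cO_{\C_p}$ the formal $\cO$-module of $E$ is isomorphic
to $\sF$, so $v(\Omega_{E,p})=v(\Omega_p)$.

\begin{thm}[Kato]\label{kato}
There is $\mathbf z\in H^1(K,\Lambda_K(\kappa\bphi^{-1}))$ such that for every
$\varphi\in\fX$ we have, in $D_1(\psi^c)\subset\BdR$ and up to a $p$-adic unit,
\[
\exp^*(\mathrm{loc}_\fp\,\mathbf z_\varphi)
=\frac{(2\pi i)^k\,L^{(p)}(\ov\varphi,1)}{\Omega^{2k+1}}\cdot
\frac{\Omega_{E,p}^{2k+1}}{t^{k+1}} .
\]
\end{thm}

The class $\mathbf z$ is the image of the elliptic zeta element
$z_{p^\infty\mathfrak f}$ of \cite[\S15.6]{Ka2}, where $\mathfrak f$ is the common
prime-to-$p$ conductor of the members of $\fX$. That element is defined by
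dividing a norm compatible system of units by $N\fa-\sigma_\fa$. This operator
acts here as $N\fa-\bphi(\sigma_\fa)$, which is a unit for suitable $\fa$ because
$\kappa\hat\varphi_0^{-1}$ is residually non-trivial. So $\mathbf z$ is integral.
For $k=0$ the formula is \cite[Prop.~15.9]{Ka2}. In general it is
\cite[Thm.~12.5~(1)]{Ka2} at the centre, for the newform of weight $2k+2$ attached
to $\fa\mapsto\varphi(\fa)N\fa^k$, whose zeta element is identified with the
elliptic one in \cite[(15.16.1)]{Ka2}. See also \cite[\S4]{BKNO2} and
\cite[Prop.~5.9]{FW}.

On $G_\Phi$ we have $\kappa\bphi^{-1}=\bpsi^c$. Conjugation by a lift of $c$, which
preserves the valuation of $\exp^*$, carries $\mathrm{loc}_\fp\,\mathbf z$ to an
element of
\[
H^1(\Phi,\Lambda_K(\bpsi))=\Lambda_Kx_+\oplus\Lambda_Kx_- .
\]
Put $\epsilon=W(\varphi_0)\varepsilon(\psi^\circ)$. As in \cite{Ru,BKO1,BKNO1},
define $\sL\in\Lambda_K$ to be the $x_\epsilon$-coordinate of this element.

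\subsection{Main result}

\begin{proof}[Proof of Theorem \ref{main}]
Let $W(\varphi)=+1$. By Lemma \ref{root} we have $\varepsilon(\psi)=\epsilon$ and
$w(\psi)=W(\varphi_0)$, which is the invariant $w$ of $\fX$ when $p$ is ramified.
By Theorem \ref{lsd}, $\exp^*$ kills $x_{-\epsilon,\psi}$. Taking valuations in
Theorem \ref{kato} gives
\[
v(\sL(\varphi))+d(\psi)=v(L^{\alg}(\varphi))-v(k!)+(2k+1)v(\Omega_p).
\]
That is, $v(L^{\alg}(\varphi))=v(\sL(\varphi))+h(\psi)$, and
$h(\psi)=\Delta(\varphi)$ by Theorem \ref{local}.

By Lemmas \ref{signs} and \ref{root}, infinitely many $\varphi\in\fX$ have $k=0$
and $W(\varphi)=+1$. For all but finitely many of them $L(\varphi,1)\neq0$, by the
theorem of Rohrlich \cite{Ro} in the form proved by Jia \cite[Thm.~1]{Ji}. Hence
$\sL\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Choose a generator $\gamma_K$ of $\Gamma_K$ with $\gamma_K^{p^r}=\gamma$, and put
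$\nu=\hat\varphi/\hat\varphi_0$. For $n\ge1$, \eqref{krasner} gives
$v(\nu(\gamma)-1)=v(\zeta u^k-1)=1/e_n$ for every $k$. It follows that
$v(\nu(\gamma_K)-1)=1/e_{n+r}$. Part i) is now the Weierstrass preparation
theorem for $\sL$. Part ii) holds because $\sL$ is integral, and is a unit as soon
as one of its values is a unit.
\end{proof}

\begin{example}
Let $K=\Q(\sqrt{-7})$ and $p=7$. Let $\varphi_0$ be the character of $X_0(49)$ and
$\Omega_0$ the real period of its minimal model, which has discriminant $-7^3$. We
may take $\Omega=7^{1/4}\Omega_0$. Since $L(\varphi_0,1)=\Omega_0/2$, equality
holds for $\varphi_0$ in Corollary \ref{cor} ii). So \eqref{ramified}, with $w=1$,
is the exact valuation of $L^{\alg}(\varphi)$ for every $\varphi\in\fX$ of root
number $+1$. This applies to $\varphi_0^{k+1}\ov\varphi_0^{\,-k}$ for even $k$,
and hence to the numbers
\[
A(k+1)=\frac{k!}2\Big(\frac{2\pi}{\sqrt7}\Big)^k
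\frac{L(\varphi_0^{2k+1},k+1)}{\Omega_0^{2k+1}}
\]
of Gross and Zagier \cite{GZ}. We find that
$A(k+1)/(1\cdot3\cdots(k-1))^2$ is a $7$-adic unit for every even $k$. For
$k=0,2,\dots,12$ the known values \cite{GZ,RZ} are
\[
\tfrac14,\quad1,\quad1,\quad3^2,\quad7^2,\quad315^2,\quad609^2,
\]
in agreement with this. At the inert prime $3$, the first line of \eqref{inert}
bounds their valuations from below by $\Delta+1=0,0,0,2,0,4,2$, and each of these
bounds is attained.
\end{example}

\end{document}
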